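# LIMIT LAWS FOR THE WEIGHTED TEST OF THE EXTREME VALUE CONDITION FOR ALL EXPONENTS, DIMENSIONS AND SPECTRAL MEASURES

Claude

*Autonomous unpublished manuscript*

Take a random sample from a distribution on $\mathbb R^d$ with continuous margins. Einmahl, de Haan and Li tested the extreme value condition by means of the $L^2$-distance, with weight $|x|^{-\beta}$, between two rank-based estimators of the stable tail dependence function. They found the limit law for $d=2$, $\beta<3$ and exponent measures with a continuous density. We find it in every dimension, for every exponent measure, and for all $0\le\beta<d+2$, the whole range in which the statistic is finite. The limit is a functional of Gaussian white noise for $\beta<d+1$, normal after centering for $\beta=d+1$, and a functional of the ranks of a Poisson process for $\beta>d+1$. In the last two cases our condition on the sample fraction is necessary and sufficient. In the first case we use a further local condition and show that it cannot be omitted. We also construct critical values that are asymptotically exact whenever the limit is not a constant.

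## 1. Introduction.

1.1. *The extreme value model.* Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, $d\ge2$, with distribution function $F$ and continuous margins $F_1,\dots,F_d$. Put $U_{ij}=1-F_j(X_{ij})$. We write $|x|=\max_j|x_j|$, $\mathbf 1=(1,\dots,1)$, $e_j$ for the unit vectors and $\vee$ for the coordinatewise maximum. On $[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$ define

$$A_x=\{u:u_j\le x_j\text{ for some }j\},\qquad \Lambda_t=t^{-1}P(U_1/t\in\cdot\,),\qquad l_t(x)=\Lambda_t(A_x).$$

The extreme value condition on the dependence structure of $F$ is the existence of

$$l(x)=\lim_{t\downarrow0}l_t(x),\qquad x\in[0,\infty)^d.\tag{1.1}$$

The possible limits, called stable tail dependence functions, are

$$l(x)=\int\max_j(x_jw_j)\,\Phi(dw).\tag{1.2}$$

Here the spectral measure $\Phi$ lives on $\{w\in[0,1]^d:|w|=1\}$ and satisfies $\int w_j\,d\Phi=1$ for all $j$; see [12], Chapter 6. Thus $l$ is convex and homogeneous of order one. We have $l(x)=\Lambda(A_x)$, where the exponent measure $\Lambda$ is the image of $dr\,\Phi(dw)$ under $(r,w)\mapsto(r/w_1,\dots,r/w_d)$.

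1.2. *Estimation of the dependence function.* Let

$$\gamma_x(u)=I\{\min_ju_j\le1\}\,\min_ju_j\,\max_j(x_j/u_j).$$

Then also $l(x)=\int\gamma_x\,d\Lambda$. Let $\rho_{ij}$ be the rank of $U_{ij}$ among $U_{1j},\dots,U_{nj}$, and put $\hat\Lambda=k^{-1}\sum_i\delta_{\rho_i/k}$. In all limit statements, $k=k(n)$ is a sequence of integers with $k\to\infty$ and $k/n\to0$. The two formulas for $l$ give the estimators

$$\hat l_1(x)=\int\gamma_x\,d\hat\Lambda,\qquad \hat l_2(x)=\hat\Lambda(A_x).$$

The first inserts the empirical spectral measure into (1.2); see [7, 17]. The second is the empirical stable tail dependence function [14].

1.3. *The test.* For $\beta\ge0$ put $\|g\|^2=\int_{(0,1]^d}g(x)^2|x|^{-\beta}dx$. The test statistic and its population counterpart are

$$L_n=\|\hat l_1-\hat l_2\|^2,\qquad D(t)=\|l_t^*-l_t\|^2,\qquad\text{where } l_t^*(x)=\int\gamma_x\,d\Lambda_t .$$

For $d=2$, $L_n$ is the statistic of Einmahl, de Haan and Li [16]; their $\hat l_2$ differs from ours only on a null set. Their Theorem 2.3 gives the limit of $kL_n$ for $\beta<3$, assuming a continuous density for $\Lambda$ and rates of convergence in (1.1) over certain classes of sets.

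We remove the restrictions on $d$, $\beta$ and $\Lambda$. In particular, max-linear and Marshall–Olkin models are covered. Two further kinds of limit appear for $\beta\ge d+1$.

1.4. *Earlier work.* The survey [5] describes [16] as the only validated test of the bivariate condition (1.1), and we know of no later limit theorem for $L_n$. Related hypotheses are tested with other statistics in [1] and [20].

The two estimators have been studied separately. Weak convergence of $\hat l_2$ in any dimension is proved in [18] for smooth $l$, and finite-sample linearizations are given in [4]. Bücher, Segers and Volgushev [6] remove the smoothness assumption by passing to the hypi-topology, which yields unweighted $L^p$-convergence. The limit theorems for the empirical spectral measure in [17, 19, 22] are bivariate and need a density in the interior of the quadrant. For general $d$, concentration bounds are given in [8].

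We need no limit theorem for the spectral measure, because an exact identity writes $\hat l_1$ as a linear transform of $\hat l_2$. This transform charges the diagonal, so $L^p$-convergence with respect to Lebesgue measure does not suffice, and kinks of $l$ on the diagonal remain visible in the limit. The transition from Gaussian to Poisson limits as the weight grows is known for univariate empirical and quantile processes; see Csörgő and Horváth [10], and also [13].

1.5. *Outline of the paper.* Section 2 contains the limit theorems and Section 3 their proofs. Critical values are the subject of Section 4. Section 5 gives an explicit example and a counterexample.

## 2. Main results.

Functions on $[0,\infty)^d$ are extended to $\mathbb R^d$ by replacing negative coordinates with $0$. Our first result does not assume (1.1).

**THEOREM 2.1.** *If $\beta\ge d+2$, then $L_n=\infty$ a.s. If $0\le\beta<d+2$, there is a constant $C=C(d,\beta)$ such that, for all $F$ and $2\le k\le n$,*

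$$E\big(\sqrt{L_n}-\sqrt{D(k/n)}\big)^2\le C\begin{cases}k^{-1},&\beta<d+1,\\ k^{-1}\log k,&\beta=d+1,\\ k^{\beta-d-2},&\beta>d+1.\end{cases}$$

Define a linear operator $T$ by

$$Tg(x)=\int_0^1\!\!\int_0^\infty\Delta g(s,v,x)\,\frac{dv}{v^2}\,ds,\tag{2.1}$$

where $\Delta g(s,v,x)=g(\mathbf 1)-g(s\mathbf 1)-g(\mathbf 1\vee vx)+g(s\mathbf 1\vee vx)$.

Let $W_\Lambda$ be Gaussian white noise with control measure $\Lambda$, and let $W$ be a continuous version of $y\mapsto W_\Lambda(A_y)$. For a function $g$ write $\bar g(y)=(g(y_1e_1),\dots,g(y_de_d))$. By convexity, the one-sided directional derivative $l'(y;h)$ always exists. Put

$$B(y)=W(y)+l'(y;-\bar W(y)),\quad y\in(0,\infty)^d,\qquad G=TB-B.$$

For $\beta<d+1$ we use the condition

$$\sqrt k\,\{l_{k/n}(y+h/\sqrt k)-l_{k/n}(y)\}\to l'(y;h),\qquad y\in(0,\infty)^d,\ h\in\mathbb R^d.\tag{2.2}$$

It places no restriction on $l$. It holds, for instance, if $\sqrt k(l_{k/n}-l)\to0$ locally uniformly.

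**THEOREM 2.2.** *Let $0\le\beta<d+1$ and assume (1.1) and (2.2). If $\|\sqrt k(l^*_{k/n}-l_{k/n})-a\|\to0$ for some function $a$, then $kL_n\xrightarrow{d}\|G+a\|^2<\infty$. In particular, $kD(k/n)\to0$ implies*

$$kL_n\xrightarrow{d}Q_\beta(l):=\|G\|^2.\tag{2.3}$$

*If $l$ is differentiable at the single point $\mathbf 1$, then $G$ is centered Gaussian, and $kD(k/n)\to0$ is also necessary for (2.3).*

The function $l$ is differentiable almost everywhere. Write $\dot l_j$ for its partial derivatives, and put $\dot l_0=-1$, $y^{(0)}=y$ and $y^{(j)}=y_je_j$. At points of differentiability, $B$ is centered Gaussian with covariance

$$c_l(y,z)=\sum_{i,j=0}^d\dot l_i(y)\dot l_j(z)\{l(y^{(i)})+l(z^{(j)})-l(y^{(i)}\vee z^{(j)})\}.\tag{2.4}$$

Let $\mathbb S=\{\theta\in(0,1]^d:|\theta|=1\}$ carry $(d-1)$-dimensional Lebesgue measure, so that $dy=r^{d-1}dr\,d\theta$ for $y=r\theta$. Define

$$\mu(l)=\int_{\mathbb S}c_l(\theta,\theta)\,d\theta,\qquad \sigma^2(l)=4\int_{\mathbb S}\int_{(0,1]^d}\frac{c_l(\theta,x)^2}{|x|^{d+1}}\,dx\,d\theta.$$

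Both are finite, since $|c_l(y,z)|\le C(|y|\wedge|z|)$. Finally, let

$$\check l(x)=\hat l_1\big(x_1/\hat l_1(e_1),\dots,x_d/\hat l_1(e_d)\big).$$

This estimator is of the form (1.2).

**THEOREM 2.3.** *Let $\beta=d+1$ and assume (1.1). Then*

$$\frac{kL_n-\mu(\check l)\log k}{\sqrt{\log k}}\xrightarrow{d}Q_{d+1}(l)\sim N(0,\sigma^2(l))$$

*if and only if $kD(k/n)=o(\sqrt{\log k})$.*

Now take a Poisson process with intensity $\Lambda$. Rank its points increasingly in each coordinate, giving rank $\infty$ to infinite coordinates. Let $N_\Lambda(y)$ be the number of points whose rank vector lies in $A_y$.

**THEOREM 2.4.** *Let $d+1<\beta<d+2$ and assume (1.1). Then*

$$k^{d+2-\beta}L_n\xrightarrow{d}Q_\beta(l):=\int_{(0,\infty)^d}\frac{(N_\Lambda(y)-l(y))^2}{|y|^\beta}\,dy$$

*if and only if $k^{d+2-\beta}D(k/n)\to0$. The limit is finite a.s.*

REMARK 2.1. Under (1.1), $l_t\to l$ locally uniformly, and $D(t)\to0$ for $\beta<d+2$ by Lemma 3.1 and dominated convergence. Hence Theorems 2.2–2.4 apply to *every* $F$ satisfying (1.1), provided $k$ grows slowly enough.

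REMARK 2.2. Theorem 2.2 contains Theorem 2.3 of [16]. Condition (2.5) of that paper and the accompanying bound on $k$ give $\sqrt k|l_{k/n}(x)-l(x)|\le o(1)|x|$ on bounded sets, and hence (2.2). By Theorem 2.1 of [16], $\sqrt k(\hat l_1-l)(x)/|x|$ converges weakly, in the uniform norm, to a centered process. By our proofs, $\sqrt k(\hat l_1-l^*_{k/n})(x)/|x|$ has uniformly bounded second moments and, for a.e. $x$, a centered limit. The difference of the two is nonrandom, so it is bounded and tends to $0$ a.e. Therefore $kD(k/n)\to0$.

REMARK 2.3. Unlike Theorems 2.3 and 2.4, statement (2.3) is false under (1.1) and the condition on $D$ alone; see Example 5.2. If $l$ is not differentiable at $\mathbf 1$, we have not proved that $kD(k/n)\to0$ is necessary for (2.3). By Theorem 2.1, $kD(k/n)=O(1)$ is always necessary.

REMARK 2.4. Call $l$ *degenerate* if $l(x)=\sum_I\max_{j\in I}x_j$, where $I$ runs through a partition of $\{1,\dots,d\}$. For $d=2$ this means asymptotic independence or complete dependence. For such $l$ we have $B=0$ and $N_\Lambda(y)=\sum_I\lfloor\max_{j\in I}y_j\rfloor$, so the limits are constants. No normalization can avoid this for all $F$: if $U_{i2}=U_{i1}$ or $U_{i2}=1-U_{i1}$, the bivariate $L_n$ is not random. For all other $l$ the limit laws are continuous (Proposition 4.1).

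## 3. Proofs.

We write $C$ for constants that do not depend on $n$, $k$ or $F$, and $K\ge1$ for random variables that are bounded in probability. Both may change from line to line. Let $\|g\|_\infty=\sup_{[0,1]^d}|g|$. The functions $l,l_t,l_t^*,\hat l_1,\check l$ vanish at $0$ and are $d$-Lipschitz for $|\cdot|$. All except $l_t$ are convex and homogeneous. We begin with four lemmas.

**LEMMA 3.1.** *We have $T\hat l_2=\hat l_1$, $Tl_t=l_t^*$ and $Tl=l$. Under (1.1), $\|l_t^*-l\|_\infty\to0$.*

PROOF. Let $\nu$ be $\hat\Lambda$, $\Lambda_t$ or $\Lambda$, and put $g(y)=\nu(A_y)$. Write $r=\min_ju_j$ and $r_x=\min_ju_j/x_j$. Since $A_{s\mathbf 1\vee vx}=\{r\le s\}\cup\{r_x\le v\}$,

$$\Delta g(s,v,x)=\nu(s<r\le1,\ r_x\le v).\tag{3.1}$$

Tonelli's theorem gives $Tg(x)=\int I\{r\le1\}(r/r_x)\,d\nu=\int\gamma_x\,d\nu$.

The quantity (3.1) is at most $d(1\wedge v|x|)I\{v|x|>s\}$, which is integrable in (2.1). So $l^*_t\to l$ pointwise by dominated convergence, and uniformly by the Lipschitz property. □

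Let $\pi$ be the probability measure with density $v^{-3/2}/4$ on $\{0<s<1,\ v>s\}$. A change of variable shows that

$$Tg(x)=4|x|\int v^{-1/2}\Delta g(s,v,x/|x|)\,\pi(ds,dv).\tag{3.2}$$

Here $\Delta g(s,v,x/|x|)$ is a signed sum of at most four values of $g$ at points of $(0,v]^d$, because the first and third terms cancel when $v\le1$.

Let $\Pi=\sum_i\delta_{nU_i}$ and $m=l_{1/n}$. We also allow $n=\infty$, meaning that $\Pi$ is Poisson with intensity $\Lambda$ and $m=l$. Let $N(y)$ count the points of $\Pi$ with rank vector in $A_y$, and put

$$V(y)=\Pi(A_y)-m(y),\qquad V_j(s)=V(se_j),\qquad Z=N-m.$$

For $s\le n$, let $S_j(s)$ be the $\lfloor s\rfloor$th smallest $j$th coordinate in $\Pi$, with $S_j(s)=0$ for $s<1$. With $S(y)=(S_j(y_j))_j$ we have $N(y)=\Pi(A_{S(y)})$. Fix $\delta=1/20$.

**LEMMA 3.2.** *For $p\ge2$ and $y,z\in[0,\infty)^d$,*

$$(E|Z(y)|^p)^{1/p}\le C_p(|y|\wedge|y|^{1/2}),\tag{3.3}$$

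$$|V(y)-V(z)|\le K(1+|y-z|)^{1/2}(1+|y|\vee|z|)^\delta.\tag{3.4}$$

*Moreover, for $|y|\le n$ we have $|S(y)-y|\le K(1+|y|)^{1/2+\delta}$ and*

$$|N(y)-m(S(y))-V(y)|+|S(y)-y+\bar V(y)|\le K(1+|y|)^{1/3}.\tag{3.5}$$

*The variable $K$ does not depend on $y$ or $z$.*

PROOF. A binomial or Poisson variable with mean at most $\lambda$, where $\lambda\ge1$, has $p$th absolute central moment at most $C_p\lambda^{p/2}$.

If $|y|<1$, then $N(y)=0$ and $m(y)\le d|y|$. In general, the set of points with $j$th rank at most $y_j$ and the set of points with $j$th coordinate at most $y_j$ are nested. Hence $|N(y)-\Pi(A_y)|\le\sum_j(|V_j(y_j)|+1)$. This proves (3.3).

For $y,z\in\mathbb N_0^d$, divide the left side of (3.4) by the factor multiplying $K$. The ratio has $p$th moment at most $C_p(1+|y|\vee|z|)^{-p\delta}$, which is summable over $(y,z)$ if $p\delta>2d$. This gives (3.4) on the lattice. It extends to all points because $V(\lfloor y\rfloor)-d\le V(y)\le V(\lceil y\rceil)+d$.

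Next, $S_j(s)+V_j(S_j(s))=\lfloor s\rfloor$. Together with $|V_j(u)|\le K(1+u)^{1/2+\delta}$, this gives first $S_j(s)\le K(1+s)$ and then the bound on $|S(y)-y|$. By (3.4), replacing $S(y)$ with $y$ in $V$ or $\bar V$ costs at most $K(1+|y|)^{1/4+3\delta/2}$. This yields (3.5). □

The next lemma is a simple case of a principle of Cremers and Kadelka [9].

**LEMMA 3.3.** *Let $\xi_n,\xi$ be jointly measurable processes indexed by a $\sigma$-finite measure space with measure $\nu$. Suppose that the finite-dimensional distributions of $\xi_n$ converge to those of $\xi$, and that $(E\xi_n^2)^{1/2}\le\kappa$ with $\kappa\in L^1(\nu)$. Then $\int\xi_n\,d\nu\xrightarrow{d}\int\xi\,d\nu$, and the means converge.*

PROOF. After rescaling, $\kappa=1$ and $\nu$ is a probability measure. Draw $\tau_1,\dots,\tau_M$ from $\nu$, independently of each other and of the processes. The average $M^{-1}\sum_i\xi_n(\tau_i)$ differs from $\int\xi_n\,d\nu$ by at most $M^{-1/2}$ in $L^2$. By Fatou's lemma the same holds for $\xi$. For fixed $M$ the averages converge in distribution, which proves the first claim. The means converge because the integrals are bounded in $L^2$. □

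For convex $f$, let $\omega_f(x,\eta)$ be the supremum of $|\nabla f(z)-\nabla f(x)|$ over points of differentiability $z$ with $|z-x|\le\eta$. It is defined for a.e. $x$, and

$$|f(z)-f(x)-\nabla f(x)\cdot(z-x)|\le d\eta\,\omega_f(x,\eta),\qquad|z-x|\le\eta.\tag{3.6}$$

**LEMMA 3.4.** *Let $f,g$ be convex, homogeneous and $d$-Lipschitz on $\mathbb R^d$.*

(a) *For all $r,\eta>0$, $\omega_f\le2d$ and $\int_{(0,r]^d}\omega_f(x,\eta)\,dx\le Cr^{d-1}\eta$.*

(b) *$\int_{\mathbb S}|\nabla f-\nabla g|\,d\theta\le C\|f-g\|_\infty^{1/2}$.*

(c) *If $b$ is $2d$-Lipschitz and $b(0)=0$, then $\sup_{[0,r]^d}|b|^{d+2}\le C\int_{[0,r]^d}b^2$.*

PROOF. (a) Let $\zeta=2d\eta$ and $H(x)=\sum_j\{f(x+\zeta e_j)+f(x-\zeta e_j)-2f(x)\}$. The function $h\mapsto f(x+h)-f(x)-\nabla f(x)\cdot h$ is nonnegative and convex. It is therefore at most $H(x)$ on the $\ell^1$-ball of radius $\zeta$, and so $\omega_f(x,\eta)\le H(x)/(d\eta)$. By telescoping, the $j$th term of $H$ integrates in $x_j$ to at most $2d\zeta^2$.

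(b) For $\eta\le1$, (3.6) gives, on $(0,1]^d$,

$$|\nabla f-\nabla g|\le d\,\omega_f(\cdot,\eta)+d\,\omega_g(\cdot,\eta)+3\|f-g\|_\infty/\eta.$$

Integrate, take $\eta^2=\|f-g\|_\infty/(2d)$, and use that the gradients are constant along rays.

(c) If the supremum of $|b|$ is $M$, then $M\le2dr$, and $|b|\ge M/2$ on a subcube of side $M/(4d)$. □

From now on write

$$f=l^*_{k/n},\qquad b=m-f,\qquad B_n=\sqrt k(\hat l_2-l_{k/n})=k^{-1/2}Z(k\,\cdot).$$

By Lemma 3.1, $\sqrt k(\hat l_1-f)=TB_n$. So (3.2), (3.3) and Minkowski's inequality give

$$E(\hat l_1(x)-f(x))^2\le C|x|^2/k,\qquad x\in[0,\infty)^d.\tag{3.7}$$

Since $l_{k/n}(e_j)=1$,

$$\|\check l-\hat l_1\|_\infty\le d\max_j|\hat l_1(e_j)-1|\le d\|\hat l_1-f\|_\infty+d\|f-l_{k/n}\|_\infty.$$

Lemma 3.4(c) and (3.7) then yield

$$\|\check l-f\|_\infty=O_P\big((D(k/n)+1/k)^{1/(d+2)}\big).\tag{3.8}$$

Let $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle_k$ refer to $L^2((0,k]^d,|y|^{-\beta}dy)$. Substituting $y=kx$ gives

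$$k^{d+2-\beta}L_n=\|N-\hat l_1\|_k^2,\qquad k^{d+2-\beta}D(k/n)=\|b\|_k^2.\tag{3.9}$$

PROOF OF THEOREM 2.1. For $|x|<1/k$ we have $\hat l_2(x)=0$, while $\hat l_1(x)\ge|x|\min_j\hat l_1(e_j)$ and this minimum is positive. This proves the first claim. Next,

$$|\sqrt{L_n}-\sqrt{D(k/n)}|\le\|\hat l_1-f\|+\|\hat l_2-l_{k/n}\|.$$

By (3.7) and (3.3), the mean square of the right side is at most

$$C\int_0^1\{r^2/k+r^2\wedge(r/k)\}\,r^{d-1-\beta}\,dr,$$

which has the stated order. □

PROOF OF THEOREM 2.2. By (3.5), for fixed $y$,

$$B_n(y)=k^{-1/2}V(ky)+\sqrt k\{l_{k/n}(y-k^{-1}\bar V(ky))-l_{k/n}(y)\}+O_P(k^{-1/6}).\tag{3.10}$$

By Lindeberg's theorem, $k^{-1/2}V(k\,\cdot)\to W$ in finite-dimensional distributions. The left side of (2.2) is $d$-Lipschitz in $h$, so (2.2) holds locally uniformly in $h$. Hence $B_n\to B$ in finite-dimensional distributions on $(0,\infty)^d$.

Put $G_n=TB_n-B_n$ and $a_n=\sqrt k(f-l_{k/n})$, so that $kL_n=\|G_n+a_n\|^2$. By (3.2), $G_n(x)+a(x)=\int H_n(x,s,v)\,d\pi$, where

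$$H_n(x,s,v)=4|x|v^{-1/2}\Delta B_n(s,v,x/|x|)-B_n(x)+a(x).$$

By (3.3), $(EH_n^4)^{1/2}\le C(|x|+a(x)^2)$. Apply Lemma 3.3 to $H_n(x,s,v)H_n(x,s',v')$ and the measure $|x|^{-\beta}dx\,d\pi\,d\pi$, which is allowed since $\beta<d+1$. We obtain $\|G_n+a\|^2\xrightarrow{d}\|G+a\|^2$. As $\|a_n-a\|\to0$, the first claim follows.

Let $\mathcal J(y,w)$ be the set of indices maximizing $y_jw_j$. By (1.2),

$$l'(y;h)=\int\max_{j\in\mathcal J(y,w)}(h_jw_j)\,\Phi(dw).\tag{3.11}$$

So $l$ is differentiable at $y\in(0,\infty)^d$ if and only if $\mathcal J(y,w)$ is a singleton for $\Phi$-a.e. $w$.

Fix $w$ and let $y=s\mathbf 1\vee vx/|x|$. Outside a null set of $(s,v,x)$, two indices $i,j$ can both lie in $\mathcal J(y,w)$ only if $y_i=y_j=s$. Since no coordinate of $y$ is smaller than $s$, this forces $w_i=w_j=1$, that is, $i,j\in\mathcal J(\mathbf 1,w)$. The same argument applies to $\mathbf 1\vee vx/|x|$. By Fubini's theorem, if $l$ is differentiable at $\mathbf 1$, it is differentiable at almost all the points used in (3.2). Then $G$ is linear in $W$, hence centered Gaussian.

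Suppose that in this case (2.3) holds. By Theorem 2.1, $\|a_n\|$ is bounded. Since $\|G_n\|^2$ is bounded in $L^2$, so is $kL_n$. Thus both $EkL_n$ and $E\|G_n\|^2$ tend to $E\|G\|^2$. Lemma 3.3, applied with $\pi$, gives $G_n(x)\xrightarrow{d}G(x)$ and $EG_n(x)\to0$ for a.e. $x$, and likewise for $TB_n(x)$. As $|EG_n(x)|\le C|x|^{1/2}$, we get $\|EG_n\|\to0$. Therefore

$$\|a_n\|^2=EkL_n-E\|G_n\|^2-2\langle EG_n,a_n\rangle\to0.\qquad\square$$

For Theorem 2.3 we linearize $N$ around the convex function $f$, since $m$ need not have any regularity beyond the Lipschitz property. Let $\beta=d+1$ and

$$Y(y)=\{V(y)-\nabla f(y)\cdot\bar V(y)\}\,I\{|y|>1\}.$$

**PROPOSITION 3.1.** *For every $F$ there are random variables $\Theta_n$ with $\|b\|_k^2/K\le\Theta_n\le K\|b\|_k^2$ such that*

$$kL_n=\|Y\|_k^2+\Theta_n+O_P(1+\|b\|_k).$$

PROOF. *Step 1: a bi-Lipschitz substitute for $S$.* Take the knots $s_i=i^2$ for $0\le i<\lfloor\sqrt k\rfloor$, followed by the last knot $k$. Then $2i+1\le s_{i+1}-s_i\le4(i+1)$. Let $\tilde S_j$ interpolate $S_j$ linearly at the knots. By (3.4) and (3.5), the oscillation of $S_j(s)-s$ on $[s_i,s_{i+1}]$ is at most $K(1+s_i)^{1/3}$. Therefore

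$$|\tilde S_j(s)-S_j(s)|\le K(1+s)^{1/3},\qquad|\tilde S_j'(s)-1|\le K(1+s)^{-1/6}.$$

All but the first $O_P(1)$ slopes thus exceed $1/2$. Each fixed slope converges in law to a positive multiple of a gamma variable. Hence $\tilde S_j'\ge1/K$.

By (3.5), $S_j(k)/k=1+O_P(k^{-1/2})$. So $\psi_j=k\tilde S_j/S_j(k)$ maps $[0,k]$ onto itself and satisfies

$$1/K\le\psi_j'\le K,\qquad|\psi_j'(s)-1|\le K(1+s)^{-1/6},$$

$$|\psi_j(s)-S_j(s)|\le K\{(1+s)^{1/3}+s/\sqrt k\}.$$

Put $\psi(y)=(\psi_j(y_j))_j$ and note that $|\psi(y)-y|\le K(1+|y|)^{1/2+\delta}$. A change of variables shows that $\Theta_n=\|b\circ\psi\|_k^2$ obeys the stated bounds.

*Step 2: the remainder.* Define $R=N-\hat l_1-Y-b\circ\psi$. For $|y|<1$ we have $|R(y)|\le K|y|$, so this region contributes $O_P(1)$ to $\|R\|_k^2$.

For $|y|>1$, insert $m=f+b$ into (3.5). Apply (3.6) to $f(S(y))$ and the Lipschitz property to $b(S(y))-b(\psi(y))$. This gives $|R|\le R_1+R_2$, where

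$$R_1(y)=K\{|y|^{1/3}+|y|^{1/2+\delta}\omega_f(y,K|y|^{1/2+\delta})\},$$

$$R_2(y)=K|y|/\sqrt k+|\hat l_1(y)-f(y)|.$$

On a shell $r<|y|\le2r$ with $r\ge1$, Lemma 3.4(a) and (3.4) give

$$\int R_1^2|y|^{-d-1}dy\le K(r^{-1/3}+r^{3\delta-1/2})\le Kr^{-1/3},\qquad\int Y^2|y|^{-d-1}dy\le Kr^{2\delta}.$$

Apply the Cauchy–Schwarz inequality on each shell and sum over $r=1,2,4,\dots$. This shows that $\|R_1\|_k$ and $\langle R_1,|Y|\rangle_k$ are $O_P(1)$, where $R_1$ is taken to vanish for $|y|\le1$. The same holds for $R_2$, by (3.7) and $EY(y)^2\le C|y|$. Thus

$$\|R\|_k=O_P(1),\qquad\langle R,Y\rangle_k=O_P(1).$$

*Step 3: the cross term.* We show that $\langle b\circ\psi,Y\rangle_k=O_P(\|b\|_k)$.

The process $Y$ is centered, with $|EY(y)Y(z)|\le C(|y|\wedge|z|)$. The kernel $(|y|\wedge|z|)/(|y||z|)^{1/2}$ has integral $4d$ over $(0,\infty)^d$ against $|z|^{-d}dz$. Schur's test, applied to $b(y)/|y|^{1/2}$, gives $E\langle b,Y\rangle_k^2\le C\|b\|_k^2$.

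Let $J(y)=(|y|/|\psi(y)|)^{d+1}\prod_j\psi_j'(y_j)$. Then $\langle b,Y\rangle_k=\langle b\circ\psi,J\cdot(Y\circ\psi)\rangle_k$. It therefore suffices to prove

$$\|Y-J\cdot(Y\circ\psi)\|_k=O_P(1).$$

Let $K_0$ be the bi-Lipschitz constant of $\psi$. The function inside the norm vanishes for $|y|\le1/K_0$ and is bounded by $K$ for $|y|\le K_0$. For $|y|>K_0$ we have $|\psi(y)|>1$. There, (3.4) and Step 1 give

$$|Y\circ\psi-Y|\le R_1,\qquad|J-1|\le K\sum_j(1+y_j)^{-1/6},$$

after enlarging $K$ in $R_1$. The integral of $(J-1)^2Y^2|y|^{-d-1}$ over a shell is at most $Kr^{2\delta-1/3}$, which is summable over dyadic $r$. This proves the claim.

Expanding $kL_n=\|Y+b\circ\psi+R\|_k^2$ completes the proof. □

**PROPOSITION 3.2.** *For every $F$ there are constants $\tau_n$ such that*

$$\|Y\|_k^2-\tau_n=O_P(\sqrt{\log k}),\qquad\tau_n-\mu(\check l)\log k=O_P(1+\|b\|_k).$$

*If (1.1) holds and $\|b\|_k^2=O(\sqrt{\log k})$, then $(\|Y\|_k^2-\tau_n)/\sqrt{\log k}\xrightarrow{d}N(0,\sigma^2(l))$.*

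PROOF. The variable $\|Y\|_k$ depends only on the points of $\Pi$ in $A_{k\mathbf 1}$. Their number is binomial with success probability $p\le dk/n$. The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$ [2]. In studying the law of $\|Y\|_k$ we may thus take $\Pi$ to be Poisson with intensity $\Lambda_{1/n}$.

Write $\mathcal I(h)=\int h\,d(\Pi-\Lambda_{1/n})$ and $[h]=\int h\,d\Lambda_{1/n}$. For $|y|>1$ we have $Y(y)=\mathcal I(h_y)$, where

$$h_y(u)=I\{u\in A_y\}-\sum_j\dot f_j(y)I\{u_j\le y_j\}.\tag{3.12}$$

This function is bounded by $C$ and vanishes outside $A_y$. The cumulants of Poisson integrals give

$$\operatorname{Cov}\big(\mathcal I(h_1)\mathcal I(h_2),\mathcal I(h_3)\mathcal I(h_4)\big)=[h_1h_3][h_2h_4]+[h_1h_4][h_2h_3]+[h_1h_2h_3h_4].\tag{3.13}$$

The covariance $c_n(y,z)=[h_yh_z]$ is given by (2.4), with the derivatives of $f$ and the values of $m$ in place of those of $l$. By Lemma 3.4(c), for $r\le k$,

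$$\sup_{[0,r]^d}|b|\le Cr\epsilon(r),\qquad\epsilon(r)=1\wedge(\|b\|_k^2/r)^{1/(d+2)}.$$

Hence, for every $\ell$ of the form (1.2) and all points $\theta,x\in(0,1]^d$ at which $f$ and $\ell$ are differentiable,

$$\Big|\frac{c_n(r\theta,rx)}r-c_\ell(\theta,x)\Big|\le C\big\{\epsilon(r)+\|f-\ell\|_\infty+|\nabla f-\nabla\ell|(\theta)+|\nabla f-\nabla\ell|(x)\big\}.\tag{3.14}$$

*The mean.* Let $\tau_n=E\|Y\|_k^2=\int_1^k\int_{\mathbb S}r^{-2}c_n(r\theta,r\theta)\,d\theta\,dr$. By (3.14) and Lemma 3.4(b),

$$|\tau_n-\mu(\ell)\log k|\le C(1+\log^+\|b\|_k)+C\|f-\ell\|_\infty^{1/2}\log k.$$

This inequality is deterministic and holds for all $\ell$. We may therefore take $\ell=\check l$, computed from the original sample. With (3.8) and $D(k/n)=\|b\|_k^2/k$, it gives the second assertion.

*The variance.* The last term of (3.13) is at most $C(|y|\wedge|z|)$ and contributes $O(1)$ after integration. So

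$$\operatorname{Var}\|Y\|_k^2=4\int_1^k\frac{dr}r\int_{\mathbb S}\int_{1/r<|x|\le1}\Big(\frac{c_n(r\theta,rx)}r\Big)^2\frac{dx\,d\theta}{|x|^{d+1}}+O(1).$$

The squared factor is at most $C|x|^2$. Thus the variance is $O(\log k)$, which is the first assertion.

Under the additional assumptions, $\epsilon(r)\to0$ uniformly for $r\ge\log k$, while the range $r<\log k$ contributes $O(\log\log k)$. By (3.14) with $\ell=l$, Lemmas 3.1 and 3.4(b), and dominated convergence,

$$\operatorname{Var}\|Y\|_k^2/\log k\to\sigma^2(l).$$

*Normality.* Fix an integer $q\ge1$. Define $Y^q$ like $Y$, using $h_y^q(u)=h_y(u)I\{\min_ju_j>2^{-q}|y|\}$. Then

$$Y(y)^2-Y^q(y)^2=\mathcal I(h_y-h_y^q)\,\mathcal I(h_y+h_y^q).$$

For $1<|z|\le|y|$, (3.13) bounds the covariance of these products at $y$ and $z$ by $C2^{-q}|z|^2$. Integration gives

$$\operatorname{Var}(\|Y\|_k^2-\|Y^q\|_k^2)\le C2^{-q}\log k.\tag{3.15}$$

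Split $\|Y^q\|_k^2$ into integrals over the shells $2^{i-1}<|y|\le2^i\wedge k$. The $i$th integral depends only on the points with $2^{i-1-q}<\min_ju_j\le2^i$, so the integrals are $q$-dependent. Their moments of every order are uniformly bounded, because $E|Y^q(y)|^p\le C_p|y|^{p/2}$.

Consider $(\|Y^q\|_k^2-E\|Y^q\|_k^2)/\sqrt{\log k}$ along any subsequence on which its variance converges. It is asymptotically normal with the limiting variance. This is trivial if that variance is zero, and otherwise it is the central limit theorem for $q$-dependent arrays with bounded third absolute moments [3]. Letting $q\to\infty$ and using (3.15) finishes the proof. □

PROOF OF THEOREM 2.3. Let $\Xi_n$ be the statistic in the theorem, and put $\zeta_n=(\|Y\|_k^2-\tau_n)/\sqrt{\log k}$. By the two propositions, $\zeta_n=O_P(1)$ and

$$\Xi_n=\zeta_n+\frac{\Theta_n+O_P(1+\|b\|_k)}{\sqrt{\log k}}.\tag{3.16}$$

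Since $\|b\|_k^2=kD(k/n)$, sufficiency follows.

Conversely, suppose that $\Xi_n\xrightarrow{d}N(0,\sigma^2(l))$. If $\|b\|_k^2/\sqrt{\log k}\to\infty$ along a subsequence, then $\Xi_n\to\infty$ in probability along it, by (3.16). So this ratio is bounded. Hence $\zeta_n$ and $\zeta_n+\Theta_n/\sqrt{\log k}$ have the same limit law. The nonnegative variable

$$\arctan(\zeta_n+\Theta_n/\sqrt{\log k})-\arctan\zeta_n$$

then has mean tending to zero. As $\zeta_n$ is tight, $\Theta_n=o_P(\sqrt{\log k})$, and so $\|b\|_k^2=o(\sqrt{\log k})$. □

PROOF OF THEOREM 2.4. Under (1.1), $\Lambda_{1/n}\to\Lambda$ vaguely. So $\Pi$ converges in distribution to the Poisson process with intensity $\Lambda$ ([23], Proposition 3.21). In the limit, the finite $j$th coordinates form a unit-rate Poisson process. They are thus distinct and infinite in number, and $\Pi\mapsto N(y)$ is a.s. continuous at the limit. Hence $Z\to N_\Lambda-l$ in finite-dimensional distributions.

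The function $\kappa(y)=|y|\wedge|y|^{1/2}$ belongs to $L^2((0,\infty)^d,|y|^{-\beta}dy)$. By (3.3) and Lemma 3.3, $\|Z\|_k^2\xrightarrow{d}Q_\beta(l)<\infty$. By (3.7), $E\|\hat l_1-f\|_k^2\le Ck^{d+1-\beta}\to0$. So (3.9) gives

$$(k^{d+2-\beta}L_n)^{1/2}=\|Z+b\|_k+o_P(1).$$

If $\|b\|_k$ is unbounded, this sequence is not tight. Suppose that it is bounded. Then $|b|I_{(0,k]^d}$, which tends to zero pointwise, tends to zero weakly in $L^2$. Hence $E|\langle Z,b\rangle_k|\le C\langle\kappa,|b|\rangle_k\to0$, and

$$k^{d+2-\beta}\{L_n-D(k/n)\}\xrightarrow{d}Q_\beta(l).$$

Both implications follow. □

## 4. Approximating the limit.

We first settle when the limit laws have atoms.

**PROPOSITION 4.1.** *If $l$ is not degenerate, then $Q_\beta(l)$ has a continuous distribution function for every $0\le\beta<d+2$.*

PROOF. We first show that $c_l(x,x)>0$ on a cone of positive Lebesgue measure. Suppose instead that $c_l(x,x)=0$ a.e. We have $c_l(x,x)=\int h_x^2\,d\Lambda$, with $h_x$ as in (3.12) for $f=l$. If $\dot l_j(x)>0$, then by (3.11) the set $\{u_j\le x_j,\ u_i>x_i\text{ for }i\ne j\}$ has positive $\Lambda$-measure. On this set $h_x=1-\dot l_j(x)$. Thus $\nabla l\in\{0,1\}^d$ a.e.

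By Euler's identity and continuity, every value $l(x)$ is then a sum of some of the coordinates of $x$. In particular, $l(e_i+e_j)\in\{1,2\}$ for $i\neq j$. By (1.2), either $w_i=w_j$ $\Phi$-a.e. or $w_i\wedge w_j=0$ $\Phi$-a.e. So $l$ is degenerate, a contradiction.

*The case $\beta=d+1$.* If $\sigma(l)=0$, the covariance operator of $B$ on $L^2((0,1]^d)$ vanishes. So does its trace $\int c_l(x,x)\,dx$, which is impossible.

*The case $\beta<d+1$.* Since $TB$ is homogeneous, $Q_\beta(l)=0$ forces $B(x)=2B(x/2)$ a.e. Where $c_l(x,x)>0$, the two sides are jointly Gaussian with different variances, so they differ a.s. By Fubini's theorem there is no atom at $0$.

To exclude other atoms we decompose the Gaussian measure along lines, as in the stratification method [11]. Write $\|G\|=\phi(W)$, where $\phi$ is positively homogeneous. Jensen's inequality in (3.2) gives $\|Tg-g\|^2\le\int g^2\,d\nu_0$ for a measure $\nu_0$ with $\int|y|\,d\nu_0<\infty$. Add to $\nu_0$ its projections on the axes and multiply by a constant. As $l'(y;\cdot)$ is $d$-Lipschitz, we obtain a measure $\nu$ with $\int|y|\,d\nu<\infty$ such that $\phi$ is $1$-Lipschitz on $L^2(\nu)$. The process $W$ is a Gaussian element of this space.

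Fix $c>0$, and let $h\ne0$ be a finite rational combination of the Karhunen–Loève basis vectors of $W$. If $\phi(g)=c$ and $\|g-h\|_{L^2(\nu)}<c$, then for $s>0$,

$$\phi(g+sh)\ge\phi((1+s)g)-s\|g-h\|_{L^2(\nu)}>c.$$

The set of such $g$ therefore meets each line parallel to $h$ at most once. We can write $W=\xi h+W'$ with $\xi$ nondegenerate normal and independent of $W'$, so this set has probability zero. The countably many balls $\{\|g-h\|_{L^2(\nu)}<c\}$ cover the support of $W$. Hence $P(\phi(W)=c)=0$.

*The case $\beta>d+1$.* Let $\Pi,\Pi'$ be Poisson processes with intensity $\Lambda$ that agree on $A_{r\mathbf 1}$ and are independent outside it. The corresponding variables $Q,Q'$ are conditionally i.i.d. given the common part. Hence $P(Q=c)^2\le P(Q=Q')$ for all $c$ and $r$.

With probability tending to one as $r\to\infty$, we have $|S(r\mathbf 1/2)|\le r$. Then $N(y)=N'(y)$ for $|y|\le r/2$, and

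$$r^{\beta-d-1}(Q-Q')=\int_{|x|>1/2}\frac{Z(rx)^2-Z'(rx)^2}{r|x|^\beta}\,dx.$$

By Lemma 3.2 with $n=\infty$, the argument at (3.10) and Lemma 3.3, the right side converges in distribution to

$$\int_{|x|>1/2}B^2|x|^{-\beta}dx-\int_{|x|>1/2}B'^2|x|^{-\beta}dx.$$

Here $B$ and $B'$ come from white noises that agree on $A_{\mathbf 1}$ and are independent outside it. Given the common part, the two integrals are independent squared norms of Gaussian elements. The conditional variance of $B(x)$ is at least $c_l(x,x)-C$, which is positive on a set of positive measure in $\{|x|>1/2\}$. So each integral has a continuous conditional law, and the difference is a.s. nonzero. By the portmanteau theorem, $P(Q=Q')\to0$. □

Let $\lambda_k$ equal $k$, $k/\sqrt{\log k}$ or $k^{d+2-\beta}$ according as $\beta<d+1$, $\beta=d+1$ or $\beta>d+1$. The standardized statistic is

$$\Xi_n=\lambda_kL_n-I\{\beta=d+1\}\,\mu(\check l)\sqrt{\log k}.$$

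For $\beta\ge d+1$, let $\check Q$ have the law of $Q_\beta(\check l)$ given the data. For $\beta=d+1$ this law is normal, so no simulation is needed.

For $\beta<d+1$ we replace the directional derivative with a difference quotient, following an idea of [15] and [21]. Generate $\check W$ like $W$, with $\check l$ in place of $l$. With $\varepsilon=k^{-1/(d+3)}$, put

$$\check B(y)=\check W(y)+\varepsilon^{-1}\big\{\check l\big(y-\varepsilon\overline{\check W}(y)\big)-\check l(y)\big\},\qquad\check Q=\|T\check B-\check B\|^2.$$

In all cases, let $\hat q$ be the conditional $(1-\alpha)$-quantile of $\check Q$, where $0<\alpha<1$.

**THEOREM 4.1.** *Let $0\le\beta<d+2$.*

(i) *Assume (1.1), $\lambda_kD(k/n)\to0$ and, if $\beta<d+1$, also (2.2). Then the conditional law of $\check Q$ converges weakly, in probability, to the law of $Q_\beta(l)$. If $l$ is not degenerate, $P(\Xi_n>\hat q)\to\alpha$. For every $l$ and every $\eta>0$, $\limsup P(\Xi_n>\hat q+\eta)\le\alpha$.*

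(ii) *For any $F$, if $\lambda_kD(k/n)\to\infty$, then $P(\Xi_n>\hat q)\to1$.*

PROOF. (i) By (3.8) and Lemma 3.1, $\|\check l-l\|_\infty\to0$ in probability. If $\beta<d+1$, also $\|\check l-f\|_\infty/\varepsilon\to0$ in probability. Passing to subsequences, we may assume that these limits hold a.s., and we fix the data.

For $\beta=d+1$, Lemma 3.4(b) and dominated convergence give $\sigma(\check l)\to\sigma(l)$. For $\beta>d+1$, the Poisson processes converge, and the argument given for $\|Z\|_k^2$ in the proof of Theorem 2.4 applies, because (3.3) is uniform in $l$.

Let $\beta<d+1$. We first show that (2.2) holds with $f$ in place of $l_{k/n}$. Fix $y$ and $h$, on which the constants in this argument may depend. Put $y'=y+h/\sqrt k$ and $g=l_{k/n}-l$, so that $f-l=Tg$. Split (2.1) at $v=M$.

By (2.2), $\sqrt k\{\Delta g(s,v,y')-\Delta g(s,v,y)\}\to0$. This expression is bounded by $Cv$ and, for large $n$, vanishes when $s>2v|y|$. So its integral over $v\le M$ tends to zero.

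By (3.1), the contribution of $v>M$ to $Tl_{k/n}(y)$ is

$$\int rI\{r\le1\}\min(1/M,1/r_y)\,d\Lambda_{k/n}\le d/M.$$

It changes by a factor $1+O(k^{-1/2})$ when $y$ is replaced with $y'$. The same is true for $Tl$. Letting $M\to\infty$, we get $\sqrt k\{Tg(y')-Tg(y)\}\to0$, as required.

Difference quotients of the convex function $f$ increase with the step. For fixed $\eta>0$, eventually $k^{-1/2}\le\varepsilon\le\eta$. Thus all limit points of $\{f(y+\varepsilon h)-f(y)\}/\varepsilon$ lie between $l'(y;h)$ and $\{l(y+\eta h)-l(y)\}/\eta$. Letting $\eta\downarrow0$ shows that the limit is $l'(y;h)$.

The same then holds for $\check l$, locally uniformly in $h$. Hence $\check B\to B$ in finite-dimensional distributions. Since $E\check B(y)^4\le C|y|^2$, Lemma 3.3 applies as in the proof of Theorem 2.2.

The statements on rejection probabilities now follow from Theorems 2.2–2.4 and Proposition 4.1. For degenerate $l$, note that $\Xi_n$ and $\hat q$ converge in probability to the same constant.

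(ii) The moment bounds above are uniform in $\check l$, so $\hat q$ is bounded by a constant. Moreover, $\Xi_n\to\infty$ in probability, by Theorem 2.1 if $\beta\ne d+1$ and by (3.16) if $\beta=d+1$. Neither of these uses (1.1). □

## 5. Examples.

EXAMPLE 5.1 (Marshall–Olkin dependence). Let $l(x)=x_1+x_2-p(x_1\wedge x_2)$ with $0<p<1$. The measure $\Lambda$ is concentrated on three lines, so [16] does not apply.

If $y$ and $z$ lie on the same side of the diagonal, then $c_l(y,z)=p(1-p)\min(y_1,y_2,z_1,z_2)$. On opposite sides there is a further factor $1-p$. The constants for $\beta=3$ are therefore

$$\mu(l)=p(1-p),\qquad\sigma^2(l)=2p^2(1-p)^2\{1+(1-p)^2\}.$$

On the diagonal, $l'(s\mathbf 1;h)=(1-p/2)(h_1+h_2)+p|h_1-h_2|/2$. Let $\tilde W(s)=W(se_1)-W(se_2)$, a Brownian motion with variance $2(1-p)s$. Off the diagonal, $G(x)$ is the sum of a centered Gaussian process and

$$\frac p2|x|\Big(|\tilde W(1)|-\int_0^1|\tilde W(s)|\,\frac{ds}s\Big).$$

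So $EG(x)<0$, even though there is no asymptotic bias at the population level. Simply replacing the derivatives in [16] with almost-everywhere derivatives would miss this term.

EXAMPLE 5.2 (Condition (2.2) cannot be omitted). Let $d=2$ and $\beta<3$. Put $k_1=16$, $k_{i+1}=2^{k_i}$, $n_i=k_i^2$, $t_i=1/k_i$ and $I_i=(t_i,t_i(1+k_i^{-1/4}))$.

Let $U_{11}$ be uniform. If $U_{11}\in I_i$, let $U_{12}$ be its reflection in the midpoint of $I_i$. Otherwise let $U_{12}=U_{11}$. Since $U_{12}/U_{11}\to1$ as $U_{11}\to0$, (1.1) holds with $l(x)=|x|$. So $Q_\beta(l)=0$.

Put $\eta_i=2t_{i+1}/t_i$. On $A_{\mathbf 1}$, the measures $\Lambda_{t_i}$ and $\Lambda$ differ only inside $[0,\eta_i]^2$, to which both give mass $\eta_i$. Hence, on the unit square,

$$|l^*_{t_i}(x)-l(x)|\le\eta_i|x|,\qquad|l_{t_i}(x)-l(x)|\le|x|\,I\{|x|\le\eta_i\}.$$

It follows that $k_iD(t_i)\le Ck_i\eta_i\to0$. Take $k(n_i)=k_i$, and let $k(n)$ grow slowly enough for the other $n$. Then $kD(k/n)\to0$.

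Along $n_i$, (2.2) holds at every $y\ne\mathbf 1$. At $y=\mathbf 1$ its left side tends instead to $h_1\vee h_2+(h_1\wedge h_2)^+$. By (3.10), $B_n$ converges in finite-dimensional distributions to $\xi^+I\{y=\mathbf 1\}$, with $\xi$ standard normal. The operator $T$ maps this function to $\xi^+|x|$. The argument in the proof of Theorem 2.2 now gives

$$k_iL_{n_i}\xrightarrow{d}\frac2{4-\beta}(\xi^+)^2,$$

so (2.3) fails.

## REFERENCES

[1] Aulbach, S. and Falk, M. (2013). Testing for a δ-neighborhood of a generalized Pareto copula. arXiv:1309.1412.

[2] Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* **95** 473–480.

[3] Berk, K. N. (1973). A central limit theorem for $m$-dependent random variables with unbounded $m$. *Ann. Probab.* **1** 352–354.

[4] Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: Uniform linearizations and inference. arXiv:2604.00585.

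[5] Bücher, A. and Kojadinovic, I. (2014). An overview of nonparametric tests of extreme-value dependence and of some related statistical procedures. arXiv:1410.6784.

[6] Bücher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* **42** 1598–1634.

[7] Capéraà, P. and Fougères, A.-L. (2000). Estimation of a bivariate extreme value distribution. *Extremes* **3** 311–329.

[8] Clémençon, S., Jalalzai, H., Lhaut, S., Sabourin, A. and Segers, J. (2023). Concentration bounds for the empirical angular measure with statistical learning applications. *Bernoulli* **29** 2797–2827.

[9] Cremers, H. and Kadelka, D. (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. *Stochastic Process. Appl.* **21** 305–317.

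[10] Csörgő, M. and Horváth, L. (1988). On the distributions of $L_p$ norms of weighted uniform empirical and quantile processes. *Ann. Probab.* **16** 142–161.

[11] Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). *Local Properties of Distributions of Stochastic Functionals.* Amer. Math. Soc., Providence, RI.

[12] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction.* Springer, New York.

[13] del Barrio, E., Giné, E. and Utzet, F. (2005). Asymptotics for $L_2$ functionals of the empirical quantile process, with applications to tests of fit based on weighted Wasserstein distances. *Bernoulli* **11** 131–189.

[14] Drees, H. and Huang, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. *J. Multivariate Anal.* **64** 25–47.

[15] Dümbgen, L. (1993). On nondifferentiable functions and the bootstrap. *Probab. Theory Related Fields* **95** 125–140.

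[16] Einmahl, J. H. J., de Haan, L. and Li, D. (2006). Weighted approximations of tail copula processes with application to testing the bivariate extreme value condition. *Ann. Statist.* **34** 1987–2014.

[17] Einmahl, J. H. J., de Haan, L. and Piterbarg, V. I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. *Ann. Statist.* **29** 1401–1423.

[18] Einmahl, J. H. J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* **40** 1764–1793.

[19] Einmahl, J. H. J. and Segers, J. (2009). Maximum empirical likelihood estimation of the spectral measure of an extreme-value distribution. *Ann. Statist.* **37** 2953–2989.

[20] Einmahl, J. H. J., Yang, F. and Zhou, C. (2021). Testing the multivariate regular variation model. *J. Bus. Econom. Statist.* **39** 907–919.

[21] Hong, H. and Li, J. (2018). The numerical delta method. *J. Econometrics* **206** 379–394.

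[22] Lhaut, S. and Segers, J. (2023). An asymptotic expansion of the empirical angular measure for bivariate extremal dependence. arXiv:2305.16733.

[23] Resnick, S. I. (1987). *Extreme Values, Regular Variation, and Point Processes.* Springer, New York.
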